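\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,array,longtable}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\bc}{\mathbb C}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bp}{\mathbb P}
\newcommand{\bff}{\mathbb F}
\newcommand{\aaa}{\mathbb A}
\newcommand{\ddd}{\mathbb D}
\newcommand{\SSS}{\mathfrak S}
\newcommand{\AAA}{\mathfrak A}
\newcommand{\ty}[2]{(\mathbf{#1};\,#2)}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Clos}{Clos}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Classification of Picard lattices of K3 surfaces\\ by counting orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nikulin classified the main parts of negative definite Picard lattices of K3
surfaces which have a non-singular rational curve and at least eight symplectic
automorphisms. He deduced this from his earlier classification of degenerations,
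by sifting its tables and checking 82 cases in Niemeier lattices with a computer.
Starting from the same classification of degenerations, we prove the theorem
by hand, by counting orbits of curves and fixed points.
\end{abstract}

\section{Introduction}

Consider a K\"ahlerian K3 surface $X$ whose Picard lattice $S_X$ is negative
definite. It has a finite group $G=\Aut(X)_0$ of symplectic automorphisms and a
finite set $P(X)$ of non-singular rational curves. The smallest primitive
sublattice of $S_X$ containing $P(X)$ and the coinvariant lattice of $G$ is
called the {\it main part} $MS_X$ of $S_X$.

For empty $P(X)$, the main parts are known from the work of Nikulin, Mukai, Xiao
and Hashimoto \cite{Nfin,Muk,Xiao,Hash}. For non-empty $P(X)$ and $|G|\ge 8$, they
were classified by Nikulin in \cite{NPic}. Each of them occurs in his earlier
tables of degenerations of K3 surfaces with a symplectic group
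\cite{NI,NII,NIII}. However, some degenerations force the group to grow, and they
have to be removed. The theorem of \cite{NPic} says that this happens for exactly
83 lines of the tables, and it names the full group for each of them.
Its proof, the only one we know, compares the lines of the tables with one another
and then treats 82 cases, using explicit subgroups of the automorphism groups
of Niemeier lattices found with GAP.

We give a shorter proof. A subgroup gives the same lattice as the whole group
exactly when it has a prescribed number of orbits on the curves. The orbits, in
turn, are limited by the number of fixed points available on the surface.
Only three groups, $(C_2)^4$, $C_2\times D_8$ and $\SSS_4$, need a complete
description; for the others the lengths of orbits nearly suffice. Here $C_m$ and
$D_m$ denote the cyclic and dihedral groups of order $m$.

The theorem is stated in terms of the tables of degenerations, which were obtained
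with a computer. Like \cite{NPic}, we take these tables as known. We make no further use
of a computer, and we need neither the markings by Niemeier lattices nor the list of
inclusions between the groups.

Several ideas are borrowed. From \cite{NPic} comes the remark that one example is
enough when a line of the tables has a unique lattice. Reduction to degenerations
with fewer orbits is used in \cite{Nsmall}. Comparison of the ranks of coinvariant
lattices is standard when there are no curves; see \cite{Gar,Hash}. Counting orbits
of fixed points goes back to \cite{Nfin,Muk,Xiao}, and polyhedral stabilizers of
nodes appear, for instance, in \cite{BS}.

Section \ref{sec2} states the known results which we use. Section \ref{sec3}
contains the theorem and its proof. Three small tables are collected in Section
\ref{sec4}.

\section{Symplectic groups and degenerations. A reminder}
\label{sec2}

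Throughout, $S_X$ is negative definite, and a {\it curve} is a non-singular
rational curve. The curves form a basis of the root system of $S_X$. Thus they are
linearly independent, there are at most $19$ of them, and their dual graph is a
Dynkin diagram.

For a lattice $S$, let $O_0(S)$ be the group of isometries acting trivially on
$S^\ast/S$. If $S\subset H^2(X,\bz)$, we extend them by the identity on $S^\perp$.
For a symplectic group $G$, put $S_G=(H^2(X,\bz)^G)^\perp\subset S_X$ and
$r(G)=\rk S_G$. The group $\Clos(G)=O_0(S_G)$ is the largest symplectic group of
$X$ with the coinvariant lattice $S_G$; see \cite{Hash}. We call $G$ {\it closed} if
$G=\Clos(G)$. The group $\Aut(X)_0$ is closed, and a closed group contains the
closures of its subgroups. If $H$ is closed and $H\subsetneq G$, then $r(H)<r(G)$.

We need two classical facts.
\begin{itemize}
\item[(K1)] \cite{Nfin,Muk} A non-trivial symplectic automorphism of finite order
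has finitely many fixed points. Their number is $8,6,4,2$ for the orders $2,3,4,6$.
The number $r(G)$ depends only on the abstract group $G$.
\item[(K2)] \cite{NKum} There are at most $16$ disjoint curves on $X$. Sixteen
disjoint curves are the exceptional curves of a Kummer structure on $X$. Hence they
are permuted transitively by symplectic automorphisms, namely by the translations by
points of order two.
\end{itemize}

A {\it degeneration} $(G,P)$ consists of a closed symplectic group $G$ of some $X$
and a non-empty $G$-invariant set $P$ of curves. Its lattice $S=S(G,P)$ is the
smallest primitive sublattice containing $S_G$ and $P$. The set $P$ is a basis of the
root system of $S$; see \cite{NIII}. Modulo $S_G\otimes\mathbb Q$, each curve equals
the average of its orbit, and these averages are independent invariant vectors. So
\begin{equation}
\rk S(G,P)=r(G)+|P/G|\le 19 .
\label{rank}
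\end{equation}

Degenerations with $|G|\ge 8$ were classified in \cite{NI,NII,NIII}; the result is
reprinted in \cite[Tables 1--4]{NPic}. We refer to it as {\it Nikulin's tables}. The
line to which a degeneration belongs is its {\it type}. A line records the number
${\bf n}$ of the group, the Dynkin diagram of $P$ divided into orbits, and the genus
of $S$. Subscripts $I$ and $II$ distinguish orbits, or pairs of orbits, which have
the same diagram but different genera.

We abbreviate a type to $\ty{n}{\text{list of orbits}}$. A number $k$ denotes an
orbit of $k$ disjoint curves, and $k\aaa_2$ denotes one orbit with this diagram.
Different orbits are disjoint unless they are enclosed in square brackets:
$[k,k]$ has the diagram $k\aaa_2$, while $[k,2k]$ and $[k,(k,k)]$ have the diagram
$k\aaa_3$, with the first orbit in the middle. Subscripts of pairs may be omitted
when the line is determined without them.

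We use the following data from Nikulin's tables.
\begin{itemize}
\item[(T1)] The closed groups of order less than $8$ are $C_1$, $C_2$, $C_3$, $C_4$,
$(C_2)^2$, $D_6$. The other closed groups with $r(G)\le 18$, and their possible
single orbits of curves, are those in Table 1 of Section \ref{sec4}.
\item[(T2)] Each symbol in List 1 below names exactly one line of Nikulin's tables.
The line determines $S$ up to isomorphism (Nikulin's mark $\ast$) if it has one
orbit, or if it stands on the left in List 1 and has no dagger.
\item[(T3)] The types $\ty{9}{(2,2)_{II}}$ and $\ty{21}{4}$ have the same genus, and
so have $\ty{10}{(4,4)_{II}}$ and $\ty{22}{8}$. The group $S^\ast/S$ is as follows:
\begin{center}
\begin{tabular}{l|l}
$(C_4)^4$ & $\ty{22}{(4,4)_I}$, $\ty{40}{8}$\\
$(C_2)^2\times (C_8)^2$ & $\ty{22}{(4,4)_{II}}$\\
$(C_2)^2\times C_4\times C_8$ & $\ty{39}{8}$\\
of order $64$ & $\ty{40}{8,8}$, $\ty{56}{16}$\\
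of order $48$ & $\ty{34}{4,12}$, $\ty{65}{16}$\\
of order $32$ & $\ty{12}{8,8}$, $\ty{39}{8,8}$, $\ty{49}{4,12}$, $\ty{75}{16}$
\end{tabular}
\end{center}
\end{itemize}

We also recall the structure of some of the groups. The group $2^4D_6$ consists of
the maps $x\mapsto\lambda x+w$ and $x\mapsto \lambda\bar x+w$ of $\bff_4^2$, where
$\lambda\in\bff_4^\ast$ and $w\in\bff_4^2$. The maps of the first kind form $2^4C_3$,
whose elements have orders $1,2,3$. The group $2^4C_2$ has the centre $(C_2)^2$. The
group $Q_8\ast Q_8\cong D_8\ast D_8$ is extraspecial. Finally,
$\AAA_{4,3}=(\SSS_4\times\SSS_3)\cap\AAA_7$.

\section{Classification of the main parts of Picard lattices}
\label{sec3}

Let $S$ be the lattice of a degeneration $(G,P)$, and let $W(S)$ be its Weyl group.
Put
$$
F(S)=\{g\in O_0(S)\mid g(P)=P\},\qquad\text{so that}\quad O_0(S)=W(S)\rtimes F(S).
$$
Up to isomorphism, the action of $F(S)$ on $(S,P)$ depends only on $S$. By the
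surjectivity of the period map \cite{Tod}, there is a surface with $S_X=S$ and
$P(X)=P$. By the Torelli theorem \cite{BR}, its full symplectic group is $F(S)$.
Thus $(F(S),P)$ is a degeneration with the same lattice $S$, and $G\subset F(S)$. We
call $(G,P)$ {\it maximal} if $G=F(S)$.

The lattice of a maximal degeneration is therefore a main part. Conversely, if
$S=MS_X$ and $P=P(X)$ is non-empty, the Torelli theorem gives
$F(S)\subset\Aut(X)_0$, so $(\Aut(X)_0,P(X))$ is maximal. The problem is to decide
which degenerations are maximal.

List 1 below is the List 1 of \cite{NPic}, with the arrows grouped by their right-hand
sides. The 83 types on its left are the lines marked by $o$ in \cite{NPic}.

\begin{theorem}[Nikulin \cite{NPic}]
\label{main}
The main parts $MS_X$ of K\"ahlerian K3 surfaces with $S_X<0$, $P(X)\ne\emptyset$ and
$|\Aut(X)_0|\ge 8$ are precisely the lattices of the degenerations $(G,P)$ with
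$|G|\ge 8$ whose type is not on the left of List 1. All these degenerations are
maximal.

If a degeneration $(H,P)$ with the lattice $S$ has a type on the left of List 1,
then $H$ is a proper subgroup of the full symplectic group $F(S)$, and $(F(S),P)$
has the type on the right of the same row.
\end{theorem}

\noindent{\bf List 1.}

{\small
\renewcommand{\arraystretch}{1.2}
\begin{longtable}{>{\raggedright\arraybackslash}p{0.68\textwidth}@{$\quad\Longleftarrow\quad$}l}
\hline
$\ty{9}{(2,2)_{II}}$ & $\ty{21}{4}$\\
$\ty{9}{8,8}$ & $\ty{21}{16}$\\
$\ty{9}{(2,2)_{II},4}$ & $\ty{21}{4,4}$\\
\hline
$\ty{10}{1,1}$ & $\ty{22}{2}$\\
$\ty{10}{(4,4)_{II}}$ & $\ty{22}{8}$\\
$\ty{10}{1,1,4}$ & $\ty{22}{2,4}$\\
$\ty{10}{1,1,8}^\dagger$, $\ty{10}{2_I,(4,4)_{II}}^\dagger$,
$\ty{10}{2_{II},(4,4)_{II}}^\dagger$ & $\ty{22}{2,8}$\\
$\ty{10}{4,(4,4)_{II}}$ & $\ty{22}{4,8}$\\
$\ty{9}{[2,4],[2,4]}$, $\ty{10}{[4,(4,4)_{II}]}$ & $\ty{22}{[4,8]}$\\
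$\ty{10}{1,1,4,4}$ & $\ty{22}{2,4,4}$\\
$\ty{10}{1,1,4,8}^\dagger$, $\ty{10}{2_I,4,(4,4)_{II}}^\dagger$,
$\ty{10}{2_{II},4,(4,4)_{II}}^\dagger$ & $\ty{22}{2,4,8}$\\
$\ty{9}{2,[2,4],[2,4]}$, $\ty{10}{1,1,[4,8]}$, $\ty{10}{2_I,[4,(4,4)_{II}]}$,
$\ty{10}{2_{II},[4,(4,4)_{II}]}$ & $\ty{22}{2,[4,8]}$\\
$\ty{9}{4,[2,4],[2,4]}$, $\ty{10}{4,[4,(4,4)_{II}]}$ & $\ty{22}{4,[4,8]}$\\
\hline
$\ty{12}{\aaa_2,\aaa_2}$ & $\ty{26}{2\aaa_2}$\\
\hline
$\ty{17}{1,1}$ & $\ty{34}{2}$\\
$\ty{17}{4,4}$ & $\ty{34}{8}$\\
$\ty{10}{[4,4],2\aaa_2}$, $\ty{17}{[6,6]}$ & $\ty{34}{6\aaa_2}$\\
$\ty{17}{1,1,4}$ & $\ty{34}{2,4}$\\
$\ty{17}{1,1,6}$ & $\ty{34}{2,6_{II}}$\\
$\ty{17}{1,1,12}$ & $\ty{34}{2,12}$\\
$\ty{17}{1,4,4}$ & $\ty{34}{1,8}$\\
$\ty{17}{3,4,4}$ & $\ty{34}{3,8}$\\
$\ty{17}{4,4,6}$ & $\ty{34}{6_I,8}$\\
$\ty{17}{[4,(4,4)]}$ & $\ty{34}{[4,8]}$\\
$\ty{10}{1,[4,4],2\aaa_2}$, $\ty{17}{1,[6,6]}$ & $\ty{34}{1,6\aaa_2}$\\
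$\ty{10}{4,[4,4],2\aaa_2}$, $\ty{17}{4,[6,6]}$ & $\ty{34}{4,6\aaa_2}$\\
$\ty{10}{1,2_I,4,8}$ & $\ty{34}{3,12}$\\
$\ty{10}{[1,2_{II}],[2_I,4]}$ & $\ty{34}{[3,6_{II}]}$\\
$\ty{10}{[2_I,4],[4,8]}$ & $\ty{34}{[6_I,12]}$\\
\hline
$\ty{10}{1,1,2_I}$, $\ty{22}{2,2}$ & $\ty{39}{4}$\\
$\ty{9}{4,4,4,4}$, $\ty{10}{(4,4)_{II},8}$, $\ty{22}{8,8}$ & $\ty{39}{16}$\\
$\ty{9}{2,2,2,2}$, $\ty{22}{(4,4)_I}$ & $\ty{40}{8}$\\
$\ty{17}{1,3}$ & $\ty{49}{4}$\\
$\ty{9}{(2,2)_{II},4,4}$, $\ty{17}{6,6}$, $\ty{21}{4,4,4}$ & $\ty{49}{12}$\\
$\ty{17}{4,12}$ & $\ty{49}{16}$\\
\hline
$\ty{34}{1,1}$ & $\ty{51}{2}$\\
$\ty{34}{4,4}$ & $\ty{51}{8}$\\
$\ty{16}{5,5,5}$ & $\ty{55}{15}$\\
$\ty{10}{1,1,2_I,4}$, $\ty{22}{2,2,4}$, $\ty{39}{4,4}$ & $\ty{56}{8}$\\
$\ty{9}{2,2,2,2,8}$, $\ty{10}{4,4,(4,4)_{II}}$, $\ty{22}{4,4,8}$,
$\ty{40}{8,8}$ & $\ty{56}{16}$\\
$\ty{17}{1,1,1}$, $\ty{34}{1,2}$ & $\ty{61}{3}$\\
$\ty{17}{4,4,4}$, $\ty{34}{4,8}$ & $\ty{61}{12}$\\
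$\ty{34}{1,3}$ & $\ty{65}{4}$\\
$\ty{17}{1,3,4}$, $\ty{49}{4,4}$ & $\ty{65}{8}$\\
$\ty{10}{1,1,2_I,8}$, $\ty{10}{2_I,2_{II},(4,4)_{II}}$, $\ty{22}{2,2,8}$,
$\ty{34}{6_I,6_{II}}$, $\ty{39}{4,8}$ & $\ty{65}{12}$\\
$\ty{34}{4,12}$ & $\ty{65}{16}$\\
$\ty{9}{(2,2)_{II},4,4,4}$, $\ty{12}{8,8}$, $\ty{17}{1,3,12}$, $\ty{17}{4,6,6}$,
$\ty{21}{4,4,4,4}$, $\ty{39}{8,8}$, $\ty{49}{4,12}$ & $\ty{75}{16}$\\
\hline
\end{longtable}
}

\begin{proof}
Steps 1 and 2 set up the counting. Steps 3 and 4 produce the arrows of List 1,
Step 5 shows that no type is missing on its left, and Step 6 concludes. We write
$G_E$ and $G_x$ for the stabilizers of a curve and of a point.

\medskip\noindent
{\bf Step 1. Counting orbits of curves.}
Let $(G,P)$ be a degeneration and let $H\subset G$ be any subgroup. Formula
\eqref{rank} also holds for $H$, and $S(H,P)\subset S(G,P)$ are primitive
sublattices. Hence
\begin{equation}
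|P/H|-|P/G|\le r(G)-r(H),
\label{count}
\end{equation}
{\it with equality if and only if $S(H,P)=S(G,P)$.} If equality holds and $H$ is
closed, we call $(H,P)$ an {\it exact restriction} of $(G,P)$. The non-maximal
degenerations are just the exact restrictions to proper subgroups. In particular,
a degeneration with one orbit is maximal.

By \eqref{count}, the groups $H$ and $\Clos(H)$ have the same orbits on $P$. So
{\it the stabilizers $G_E$ are closed, and so is every maximal subgroup of $G$ which
splits an orbit.} Moreover, a subgroup isomorphic to one of
$$
(C_2)^3,\ D_8,\ D_{10},\ \AAA_4,\ (C_2)^4,\ C_2\times D_8,\ \SSS_4,\ 2^4C_3
$$
is always closed, since it lies in no larger group of Table 1 with the same $r$.

\medskip\noindent
{\bf Step 2. Counting fixed points.}
By (K1), $G_E$ acts faithfully on $E\cong\bp^1$. Each of its non-trivial elements
fixes two points of $E$. Therefore:
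\begin{itemize}
\item[(A)] {\it An element of order $2$, $3$, $6$ preserves at most $4$, $3$, $1$
members, respectively, of a set of disjoint curves.}
\end{itemize}
Suppose that curves $E$, $E'$ from different orbits meet at $x$. No third curve
passes through $x$, so $G_x=G_E\cap G_{E'}$, and this group is cyclic. The curve $E$
meets at least $[G_E:G_x]$ curves of the other orbit, and similarly for $E'$. A
Dynkin diagram has no cycles and no vertices of degree above $3$. So one of the two
indices is $1$, the other is at most $3$, and we get:
\begin{itemize}
\item[(B)] {\it If two orbits of curves meet, they meet in a single orbit of points.
One of them has cyclic stabilizers and is $1$, $2$ or $3$ times as long as the other.}
\end{itemize}
For $(C_2)^4$ and $2^4C_3$, only the orbit $16$ has cyclic stabilizers, and it
leaves no room for another orbit. For these groups all curves of $P$ are therefore
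disjoint.

We can also interpret the subscripts in Table 1. By (T2) and Step 1, the type of a
single orbit determines its stabilizer. In the types
$\ty{10}{[1,2_{II}],[2_I,4]}$, $\ty{34}{[3,6_{II}]}$ and $\ty{34}{[6_I,12]}$, the
stabilizer of an end curve fixes a point of this curve, and the stabilizer of a middle
curve has an orbit of two points on it. Thus {\it $2_{II}$ and $6_{II}$ have the
stabilizer $C_4$, while $2_I$ and $6_I$ have the stabilizer $(C_2)^2$.}

Call an orbit of points {\it special} if its stabilizers are non-trivial. The
special orbits of $G$ lying on an orbit of disjoint curves correspond bijectively
to the special orbits of $G_E$ on $E$, with the same stabilizers. There are two of
them if $G_E\ne 1$ is cyclic, and three if $G_E$ is not cyclic. We count the
special orbits for two groups. In both, $G_x$ is cyclic, because it embeds in
$SL_2(\bc)$ and so has at most one involution. We label a special orbit by the
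conjugacy class of a generator of $G_x$.

Let $G=C_2\times D_8=\langle z\rangle\times\langle a,b\rangle$, where $a$, $b$ are
involutions, and put $c=(ab)^2$. The elements $ab$ and $zab$ have four fixed points
each, and these exhaust the fixed points of $c$. Each of $z$, $zc$ has $8$ fixed
points, and each class of non-central involutions accounts for $16$ points. So there is
\begin{equation}
\text{one special orbit for each of } z,\ zc,\ ab,\ zab,\quad
\text{and two for each of } a,\ za,\ b,\ zb.
\label{stock22}
\end{equation}
Let $G=\SSS_4$, and let $f$, $u$, $t$, $v$ be the classes of $(1234)$, $(123)$,
$(12)$, $(12)(34)$. They account for $3\cdot 4$, $4\cdot 6$, $6\cdot 8$ and
$3\cdot(8-4)$ points. So there are
\begin{equation}
\text{two special orbits } f,\quad\text{three } u,\quad\text{four } t,\quad
\text{and one } v.
\label{stock34}
\end{equation}
These counts leave only the stabilizers $G_E$ shown in Tables 2 and 3: any other
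subgroup of the required order which acts faithfully on $\bp^1$ needs more special
orbits than exist. For the orbit $6\aaa_2$, the six intersection points have
stabilizers $C_4$. Hence $G_E$ is generated by an element of class $v$, and its
second fixed point on $E$ lies in the special orbit $v$. The last two columns of
Table 3 follow from the stabilizers.

\medskip\noindent
{\bf Step 3. Exact restrictions from $(C_2)^4$, $C_2\times D_8$ and $\SSS_4$.}

{\it The group $(C_2)^4$.} Here $P$ is the orbit $16$ or consists of at most four
orbits $4$. By \eqref{count}, a restriction to $(C_2)^3$ is exact when one orbit is
halved. Any orbit can be halved, by taking $H\supset G_E$. By (T3), applied to this
orbit alone, an orbit $4$ becomes $(2,2)_{II}$. The five resulting types are in List 1.

\smallskip
{\it The group $C_2\times D_8$.} There are at most three orbits. By (B) and
\eqref{stock22}, orbits can meet only as $[4,8]$, and there are at most two orbits $2$
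and at most two orbits $4$. Two orbits $4$ cannot meet the same orbit $8$, since this
would give a cycle. By (K2) and $|P|\le 19$, the possibilities with several orbits are
\begin{equation}
\begin{gathered}
(2,2),\ (2,4),\ (2,8),\ (4,4),\ (4,8),\ (8,8),\ [4,8],\\
(2,2,4),\ (2,2,8),\ (2,4,4),\ (2,4,8),\ (4,4,8),\ (2,[4,8]),\ (4,[4,8]).
\end{gathered}
\label{types22}
\end{equation}

The subgroups $D_8$ are $H=\langle p,q\rangle$ with $p\in\{a,za\}$ and
$q\in\{b,zb\}$. At most one orbit splits under $H$, and the restriction is exact when
one does. By Table 2, an orbit $4$ never splits. An orbit $8$ with the stabilizer
$\langle s\rangle$ splits if and only if $s\in\{p,q\}$; by (T3) it becomes
$(4,4)_{II}$. An orbit $2$ with the stabilizer $\langle p',q'\rangle$ becomes
$(1,1)$, $2_I$ or $2_{II}$ according as $\{p,q\}$ and $\{p',q'\}$ have two, one or no
common elements.

It remains to see what happens to an orbit $2$ when another orbit splits. Two orbits
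$2$ carry different special orbits $ab$ and $zab$, so their pairs $\{p',q'\}$ have
exactly one common element. Thus, if one splits, the other becomes $2_I$. If an orbit
$8$ is present, then $s\notin\{p',q'\}$ by \eqref{stock22}. Hence, of the two subgroups
$H$ containing $s$, one turns an orbit $2$ into $2_I$ and the other into $2_{II}$,
and each of them turns a pair $(2,2)$ into $(2_I,2_{II})$. Applied to the single
orbits and to \eqref{types22}, these rules give 22 types, all in List 1.

The subgroups $(C_2)^3$ are $U_a=\langle z,c,a\rangle$ and
$U_b=\langle z,c,b\rangle$. Say that an orbit $4$ or $8$ has the {\it colour} $a$ or
$b$ according as its stabilizers lie in $U_a$ or $U_b$. The group $U_a$ halves the
orbits of colour $a$ and no others, and likewise for $U_b$. So exact restrictions
correspond to pairs of orbits of the same colour. By \eqref{stock22}, an orbit $4$ and
an orbit $8$ have the same colour if and only if they meet, and the two orbits $4$ in
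$(2,4,4)$ have different colours. Two orbits $8$ have the same colour, since otherwise
some $D_8$ would split both. Thus there is an exact restriction for
$$
[4,8],\quad (2,[4,8]),\quad (4,[4,8]),\quad (8,8),\quad (4,4,8),
$$
for $(4,4)$ when the colours agree, and in no other case. The six resulting types are
in List 1.

\smallskip
{\it The group $\SSS_4$.} There are at most two orbits. The orbit $6\aaa_2$ meets no
other orbit: that orbit would have length at most $6$, and every vertex of the
diagram would have degree at least $2$. By \eqref{count} for $\AAA_4$, the set $P$
contains at most one orbit of the kinds $2$, $8$, $6\aaa_2$. Now (B), \eqref{stock34}
and Table 3 show that two orbits can meet only as $[3,6_{II}]$, $[4,8]$, $[6_I,12]$,
or as orbits $4$ and $12$ forming $4\ddd_4$.

The restriction to $\AAA_4$ is exact when $P$ contains $2$, $8$ or $6\aaa_2$. By
\eqref{stock34} and $|P|\le 19$, a second orbit must be one of $1,4,6_{II},12$ in the
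first case, one of $1,3,4,6_I,6_{II}$ in the second, and one of $1,4$ in the third.
By Table 3, all the resulting types are in List 1.

The restriction to $D_8$ is exact when $P$ contains $6\aaa_2$ or two orbits from
among $3,6_I,6_{II},12$. By \eqref{stock34} and (K2), this leaves
\begin{equation}
6\aaa_2,\ (1,6\aaa_2),\ (4,6\aaa_2),\ (3,12),\ [3,6_{II}],\ [6_I,12],
\quad\text{and}\quad (6_I,6_{II}).
\label{types34}
\end{equation}
The restrictions of the first six are in List 1. We shall not need the restriction of
the last one.

\medskip\noindent
{\bf Step 4. Exact restrictions from the larger groups.}

(i) Let ${\bf n}=39$ and let $E$ belong to an orbit $4$ or $16$, or let ${\bf n}=40$.
Take a subgroup $H\supset G_E$ of index $2$. It halves the orbit of $E$, so it is a
closed group of order $16$ with $r(H)<17$. The group $(C_2)^4$ has no orbits $2$ or
$8$, and it does not embed in $Q_8\ast Q_8$. Hence $H\cong C_2\times D_8$. By
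\eqref{count}, the restriction is exact and no other orbit splits. From $\ty{40}{8}$
we get $\ty{22}{(4,4)_I}$, by (T3). Its two orbits have the same colour, because
$U_a$ and $U_b$ contain $[G,G]=\langle c\rangle$ and so are normal in $G$.

(ii) Let ${\bf n}=49$. The types are $4$, $12$, $16$, $(4,4)$, $(4,12)$. The normal
subgroup $(C_2)^4$ splits an orbit $12$ into $(4,4,4)$, which makes the restriction
exact. Further, every orbit is split by some $\AAA_4$. For an orbit $4$ take $G_E$;
for $16$ take any $\AAA_4$; for $12$ take $\bff_4w\rtimes\bff_4^\ast$, where $w\ne0$
is a translation in $G_E$. By \eqref{count} and Table 1, the exact restrictions to
$\AAA_4$ therefore consist in one of the replacements $4\to(1,3)$, $12\to(6,6)$,
$16\to(4,12)$. All the resulting types are in List 1.

(iii) In each row below, $H$ splits $P$ and is closed by Step 1. Its order and its
orbits identify it in Table 1, and equality holds in \eqref{count}.
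\begin{center}
\small
\begin{tabular}{l|l|l}
$(G,P)$ & $H$ & $(H,P)$\\
\hline
$\ty{26}{2\aaa_2}$ & stabilizer of one $\aaa_2$ & $\ty{12}{\aaa_2,\aaa_2}$\\
$\ty{51}{2}$, $\ty{61}{3}$, $\ty{65}{4}$ & $G_E$ &
$\ty{34}{1,1}$, $\ty{34}{1,2}$, $\ty{34}{1,3}$\\
$\ty{51}{8}$ & $G_E\,\AAA_4$ & $\ty{34}{4,4}$\\
$\ty{55}{15}$ & $D_{10}$ & $\ty{16}{5,5,5}$\\
$\ty{56}{8}$ & $H\supset G_E$ of index $2$ & $\ty{39}{4,4}$\\
$\ty{61}{12}$ & $G_EV$ & $\ty{34}{4,8}$\\
$\ty{65}{8}$ & $2^4C_3$ & $\ty{49}{4,4}$\\
$\ty{65}{12}$ & a Sylow $2$-subgroup & $\ty{39}{4,8}$\\
$\ty{65}{12}$ & a suitable $\SSS_4$ & $\ty{34}{6_I,6_{II}}$
\end{tabular}
\end{center}
Three rows need a comment. For $\ty{51}{8}$, the group $G_E$ has order $6$ and meets
the normal subgroup $\AAA_4$ in a group of order $3$, so $H$ has index $2$. For
$\ty{61}{12}$, $V$ is the normal four-group. The closed group $G_E$ of order $6$ is
$D_6$, so it meets $V$ trivially, and $H$ has index $3$.

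In the last row, $G_E\subset PGL_2(\bc)$ has order $8$, so it contains an element $g$
of order $4$. Up to conjugacy, $g(x)=\bar x+w$. Conjugation by translations changes $w$
by an arbitrary vector of $\bff_2^2$, so we may take $w=\omega e$, where
$\omega\in\bff_4\setminus\bff_2$ and $0\ne e\in\bff_2^2$. Then $g$ lies in the
stabilizer $H\cong\SSS_4$ of the line $\bff_4e$. The length of the $H$-orbit of $E$
divides $6$. By \eqref{count} and Table 1 the orbits are $(6,6)$, and by
\eqref{stock34} they are $(6_I,6_{II})$.

(iv) Take a degeneration of one of the types $\ty{40}{8,8}$, $\ty{34}{4,12}$,
$\ty{12}{8,8}$, $\ty{39}{8,8}$, $\ty{49}{4,12}$. Then $\rk S=19$, and $F(S)$ is
transitive on $P$ by (K2). So $(F(S),P)$ has the type $\ty{56}{16}$, $\ty{65}{16}$ or
$\ty{75}{16}$. The order of $S^\ast/S$, given in (T3), selects the one shown in List 1.

\smallskip
Each type on the left of List 1 is obtained from a type further to the right in the
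same row by one of the restrictions of Steps 3 and 4. Since exact restrictions can be
composed, it shares at least one lattice with the type on the right of its row. By
(T2), we conclude:
\begin{itemize}
\item[(C)] {\it If a type on the left of List 1 has no dagger, then its lattice is
isomorphic to the lattice of a degeneration of the type on the right.}
\end{itemize}

\noindent
{\bf Step 5. Every non-maximal degeneration is on the left of List 1.}
Let $(H,P)$ be non-maximal, with $|H|\ge 8$, and put $G=F(S)$. Then
$r(H)<r(G)\le 18$. If $r(G)=18$, then $P$ is a single $G$-orbit which consists of
$19-r(H)$ orbits of $H$.

Suppose first that $G$ has the number $26$, $32$, $33$ or $46$. Any group of Table 1
properly contained in $G$ has index $2$ (note that $3^2C_4$ contains no four-group).
So $P$ has two $H$-orbits and $r(H)=17$. This forces $H\cong Q_8$, $G\cong SD_{16}$,
and the type is $\ty{12}{\aaa_2,\aaa_2}$. We exclude these four groups from now on.
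Then, whenever $r(G)=18$, the set $P$ consists of $k$ disjoint curves, where $k$ is an
orbit length of $G$ in Table 1.

\smallskip
{\it Case 1: $r(H)=17$.} Here $r(G)=18$ and $8$ divides $|G|$, so
$k\in\{2,3,4,6,8,12,16\}$. For $H\not\cong\SSS_4$, every pair of orbit lengths with
sum at most $16$ is on the left of List 1. For $H\cong\SSS_4$, the only other pairs
allowed by \eqref{stock34} are $(2,4)$ and $(2,6_{II})$. In the first case $k=6$ and
$G_E$ contains $\AAA_4$, so $|G|\ge 72$. In the second $k=8$ and $G_E$ contains both
$\AAA_4$ and $C_4$, so $|G|\ge 192$. Both contradict Table 1.

\smallskip
{\it Case 2: $H\cong D_{10}$, $\AAA_{3,3}$ or $D_{12}$.} No group with $r=17$ contains
$H$, as one sees from the orders and from the absence of elements of order $6$ in
$\SSS_4$ and $2^4C_3$. So $r(G)=18$, and $k$ is a sum of three orbit lengths of $H$.
For $D_{10}$ we get $G\cong\AAA_5$, $k=15$, and the type $\ty{16}{5,5,5}$. For
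$\AAA_{3,3}$ we get $k=9$ and $G\cong\SSS_{3,3}$, but a subgroup of index $2$ cannot
split an orbit into three.

For $D_{12}$, apply (A) to the elements of $C_6\subset H$. It shows that each of the
lengths $1$, $2$, $3$ occurs at most once, so $k\in\{6,9,10,11,13,14,15\}$. If
$k\ge 10$, then $G\cong\AAA_5$, which does not contain $D_{12}$. If $k=6$ or $9$,
then $H$ preserves a curve and $|G|\ge 12k\ge 72$, contrary to Table 1.

\smallskip
{\it Case 3: $H\cong\AAA_4$.} If $r(G)=17$, then $G\cong\SSS_4$ or $2^4C_3$, and
Step 3 or Step 4(ii) applies. Let $r(G)=18$. An involution of $H$ preserves
$1,3,0,2,0$ curves in the orbits $1,3,4,6,12$. By (A) and $k\le 16$, the three orbits
are one of
\begin{gather*}
(1,1,1),\ (1,1,4),\ (1,1,6),\ (1,1,12),\ (1,3,4),\ (1,3,12),\\
(1,4,4),\ (3,4,4),\ (4,4,4),\ (4,4,6),\ (4,6,6),\ (1,4,6).
\end{gather*}
The last triple has $k=11$, which is impossible. The others are in List 1.

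\smallskip
{\it Case 4: $H\cong(C_2)^4$.} We only have to exclude $(4,4)$. It has $\rk S=17$, so
$r(G)=16$, and no such group contains $H$.

\smallskip
{\it Case 5: $H\cong C_2\times D_8$.} The number of $G$ is $39$, $40$, $51$, $56$, $65$
or $75$. We go through the members of \eqref{types22} which are not on the left of
List 1. In those containing $[4,8]$, no symmetry of the diagram can merge two orbits.
For $(2,4)$, $(2,8)$, $(4,8)$ and $(4,4)_{II}$ we have $\rk S=18$, so $P$ is a single
orbit of the group $39$ or $40$. Table 1 excludes the first three, and (T3) the
fourth. Finally, $(2,4,4)$ and $(2,4,8)$ have $10$ and $14$ curves. The group $51$ has
no such orbit, and all orbit lengths of the other five groups are divisible by $4$.

\smallskip
{\it Case 6: $H\cong(C_2)^3$ or $D_8$.} Suppose that $16$ divides $|G|$. Take a
subgroup $K\supset H$ of order $16$ and put $G'=\Clos(K)$. Then $(H,P)$ is an exact
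restriction of $(G',P)$. Each $G'$-orbit is a $K$-orbit, so it contains at most two
$H$-orbits. Hence
$$
r(G')-r(H)=|P/H|-|P/G'|\le |P/G'|\le 19-r(G').
$$
For $H\cong (C_2)^3$ this gives $r(G')\le 16$, so $G'\cong (C_2)^4$ or
$C_2\times D_8$. For $H\cong D_8$ it gives $r(G')\le 17$, so $G'\cong C_2\times D_8$,
$2^4C_2$ or $Q_8\ast Q_8$. Each of these three groups has an involution outside $H$
which commutes with $H$: the first two have the centre $(C_2)^2$, and the third is the
central product of $H$ with another $D_8$. Thus $(H,P)$ is always an exact restriction
from $(C_2)^4$ or $C_2\times D_8$, and Step 3 applies.

If $16$ does not divide $|G|$, then $G\cong\SSS_4$ or $\AAA_{4,3}$, and $H$ is a Sylow
subgroup. So $H\cong D_8$, and $H$ lies in a subgroup $\SSS_4$, whose type is one of
\eqref{types34}. It is not $(6_I,6_{II})$, since then $96$ would divide $|G|$ by (C).
Step 3 applies again.

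\medskip\noindent
{\bf Step 6. Conclusion.}
No type on the right of List 1 occurs on its left. By Step 5, all degenerations of
these types are maximal. Together with (C), this proves the second assertion of the
theorem for the types without a dagger.

Let $(H,P)$ have one of the six types with a dagger. Then $P$ contains a subset $Q$ of
the type $\ty{10}{1,1}$ or $\ty{10}{(4,4)_{II}}$. Put $S'=S(H,Q)\subset S$. We have
just shown that $F(S')\subset O_0(S)$ has order $16$. This group fixes the sum $\rho$
of the positive roots of $S'$, and every vector $y\in S\otimes\br$ orthogonal to $S'$.
For general $y$, the vector $\rho+y$ is orthogonal to no root of $S$, so its
stabilizer in $W(S)$ is trivial. Hence $F(S')$ embeds in $O_0(S)/W(S)\cong F(S)$, and
$16$ divides $|F(S)|$. By Case 6, $(H,P)$ is an exact restriction from
$C_2\times D_8$. The type for this group is obtained by merging two orbits of equal
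length, so it is $\ty{22}{2,8}$ or $\ty{22}{2,4,8}$, as in List 1. These types are
maximal, and the second assertion is proved.

A degeneration with a group of order at least $8$ is therefore maximal if and only if
its type is not on the left of List 1. This is the first assertion.
\end{proof}

As in \cite{NPic}, Theorem \ref{main} and (T1) have an immediate consequence for the
small groups.

\begin{theorem}[Nikulin \cite{NPic}]
Let $S_X<0$ and $P(X)\neq\emptyset$. If $MS_X$ is isomorphic to none of the lattices
in the first assertion of Theorem \ref{main}, then $\Aut(X)_0$ is $C_1$, $C_2$, $C_3$,
$C_4$, $(C_2)^2$ or $D_6$.
\end{theorem}

\section{Tables}
\label{sec4}

Table 1 is extracted from \cite[Table 1]{NII}. Tables 2 and 3 were derived in Step 2.

\begin{center}
\begin{minipage}{\textwidth}
\centering
{\bf Table 1.} Closed groups with $|G|\ge 8$ and $r=r(G)\le 18$, and their orbits of
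curves.

\medskip
\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|c|c|l||c|c|c|c|l|}
\hline
${\bf n}$ & $G$ & $|G|$ & $r$ & orbits & ${\bf n}$ & $G$ & $|G|$ & $r$ & orbits\\
\hline
9 & $(C_2)^3$ & 8 & 14 & $2,4,8$ & 26 & $SD_{16}$ & 16 & 18 & $8,2\aaa_2$\\
10 & $D_8$ & 8 & 15 & $1,2_I,2_{II},4,8,2\aaa_2$ &
32 & ${\rm Hol}(C_5)$ & 20 & 18 & $2,5,10,5\aaa_2$\\
21 & $(C_2)^4$ & 16 & 15 & $4,16$ & 33 & $C_7\rtimes C_3$ & 21 & 18 & $7$\\
16 & $D_{10}$ & 10 & 16 & $1,5$ & 46 & $3^2C_4$ & 36 & 18 & $6,9,9\aaa_2$\\
17 & $\AAA_4$ & 12 & 16 & $1,3,4,6,12$ & 48 & $\SSS_{3,3}$ & 36 & 18 & $3,6,9$\\
18 & $D_{12}$ & 12 & 16 & $1,2,3,6$ &
51 & $C_2\times\SSS_4$ & 48 & 18 & $2,4,6,8,12$\\
22 & $C_2\times D_8$ & 16 & 16 & $2,4,8$ & 55 & $\AAA_5$ & 60 & 18 & $1,5,6,10,15$\\
30 & $\AAA_{3,3}$ & 18 & 16 & $3,9$ & 56 & $\Gamma_{25}a_1$ & 64 & 18 & $8,16$\\
12 & $Q_8$ & 8 & 17 & $8,\aaa_2$ & 61 & $\AAA_{4,3}$ & 72 & 18 & $3,12$\\
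34 & $\SSS_4$ & 24 & 17 & $1,2,3,4,6_I,6_{II},8,12,6\aaa_2$ &
65 & $2^4D_6$ & 96 & 18 & $4,8,12,16$\\
39 & $2^4C_2$ & 32 & 17 & $4,8,16$ & 75 & $4^2\AAA_4$ & 192 & 18 & $16$\\
40 & $Q_8\ast Q_8$ & 32 & 17 & $8$ & & & & & \\
49 & $2^4C_3$ & 48 & 17 & $4,12,16$ & & & & & \\
\hline
\end{tabular}
\end{minipage}
\end{center}

\begin{center}
\begin{minipage}{\textwidth}
\centering
{\bf Table 2.} Orbits of curves for $C_2\times D_8$.

\medskip
\begin{tabular}{|c|l|c|}
\hline
orbit & $G_E$, up to conjugacy & special orbits on it\\
\hline
$2$ & $\langle p,q\rangle$,\quad $p\in\{a,za\}$, $q\in\{b,zb\}$ & $p,\ q,\ pq$\\
$4$ & $\langle z',s\rangle$,\quad $z'\in\{z,zc\}$, $s\in\{a,b\}$ & $z',\ s,\ zs$\\
$8$ & $\langle s\rangle$,\quad $s\in\{a,za,b,zb\}$ & $s,\ s$\\
\hline
\end{tabular}
\end{minipage}
\end{center}

\begin{center}
\begin{minipage}{\textwidth}
\centering
{\bf Table 3.} Orbits of curves for $\SSS_4$.

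\medskip
\begin{tabular}{|c|c|c|c|c|}
\hline
orbit & $G_E$ & special orbits on it & under $\AAA_4$ & under $D_8$\\
\hline
$1$ & $\SSS_4$ & $f,u,t$ & $1$ & $1$\\
$2$ & $\AAA_4$ & $u,u,v$ & $1,1$ & $2_I$\\
$3$ & $D_8$ & $f,t,v$ & $3$ & $1,2_I$\\
$4$ & $D_6$ & $u,t,t$ & $4$ & $4$\\
$6_I$ & $\langle(12),(34)\rangle$ & $t,t,v$ & $6$ & $2_I,4$\\
$6_{II}$ & $C_4$ & $f,f$ & $6$ & $2_{II},4$\\
$8$ & $C_3$ & $u,u$ & $4,4$ & $8$\\
$12$ & $\langle(12)\rangle$ & $t,t$ & $12$ & $4,8$\\
$6\aaa_2$ & $\langle(12)(34)\rangle$ & $f,v$ & $[6,6]$ & $[4,4],2\aaa_2$\\
\hline
\end{tabular}
\end{minipage}
\end{center}

\end{document}
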